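# The associated spherical functions of the quantum Cayley plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** Han recently proved that the zonal spherical functions of the quantum symmetric pair FII are Askey–Wilson polynomials. We determine the spherical functions with trivial type on one side and an *arbitrary* type on the other. The types that occur are indexed by $0\le l\le k$. Each function is an explicit product of $q$-shifted factorials times an Askey–Wilson polynomial with parameters $(q^{11+2k},-q^{7+2k-2l},q^{5+2l},-q)$. Han's theorem is the case $k=l=0$. The proof uses the braiding in place of computations in explicit modules, and it also covers quantum quaternionic projective spaces and quantum spheres.

## 1. Introduction

### Previous results

Letzter [L2] identified the zonal spherical functions of standard quantum symmetric pairs with reduced restricted root system as Macdonald polynomials. Schlösser [S] treated zonal and character spherical functions in all finite types except FII, for which he stated a conjecture. Han [H] proved that conjecture by a computation in the tensor square of the 26-dimensional module.

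Less is known for general types, that is, general simple modules of the coideal. The case of $\mathfrak{sl}_2$ is due to Koornwinder, Noumi–Mimachi and Koelink; see [Koe]. Families in type A were found by Etingof–Kirillov [EK] and Oblomkov–Stokman [OS]. Meereboer–Schlösser [MS] developed a general theory and identified six families of examples with the same type on both sides, none of them FII. To my knowledge, no spherical function of nontrivial type has been determined for FII.

### Setting

We consider the following Satake diagrams. Each has one white node $o$ and a nonempty set $X$ of black nodes.

| type | space | $\mathfrak g$ | $o$ | $(r,s)$ |
|---|---|---|---|---|
| FII | $\mathbb OP^2$ | $F_4$ | 4 | $(7,3)$ |
| CII | $\mathbb HP^{n-1}$, $n\ge3$ | $C_n$ | 2 | $(2n-3,1)$ |
| BII, DII | $S^N$, $N\ge4$ | $\mathfrak{so}_{N+1}$ | 1 | $(\frac N2-1,\frac N2-1)$ |

Let $\beta$ be the fundamental weight of $o$, and normalize the inner product by $(\beta,\beta)=2$. Then $(\rho,\beta)=r+s+1$. Let $q$ be an indeterminate and put
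$$Q=q^2,\qquad a=q^{r+s+1},\qquad b=-q^{2s+1},\qquad c=q^{r-s+1},\qquad d=-q.$$
Thus $ad=bc$ and $abcd=Qa^2$. For FII, $(a,b,c,d)=(q^{11},-q^7,q^5,-q)$.

Let $U=U_q(\mathfrak g)$, and let $U_X$ be generated by $E_i,F_i,K_i^{\pm1}$ for $i\in X$. The coideal subalgebra $B_\sigma$ is generated by $U_X$ and
$$B_o=F_o+\sigma\,T_{w_X}(E_o)K_o^{-1}.$$
Write $B$ for $B_\sigma$ with the standard parameter of (F3) below, which is $\sigma=q^5$ for FII. The extra toral generators used in [H, S] do not change submodules or fixed vectors.

Let $V_m=V(m\beta)$, with highest vector $v_m$, and let $w_m=v_m+(\text{lower weights})$ be its $B$-fixed vector. Put $\mathcal I=\{(k,l):0\le l\le k\}$ for FII and CII, and $\mathcal I=\{(k,0):k\ge0\}$ for spheres. Proposition 3 shows that, as in the classical case,
$$V_m=\bigoplus_{(k,l)\in\mathcal I,\ k\le m}\delta_{k,l}.\tag{1}$$
The $\delta_{k,l}$ are pairwise nonisomorphic simple $B$-modules, each with a one-dimensional $U_X$-fixed space. For FII, $\delta_{k,l}$ deforms the $\mathrm{Spin}(9)$-module of highest weight $l\varpi_1+(k-l)\varpi_4$.

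Let $\lambda_m^{k,l}$ be the $U_X$-invariant covector on $V_m$ that vanishes on the summands other than $\delta_{k,l}$ and has value $1$ on $v_m$. The *associated spherical function* is
$$\phi^{k,l}_m(x)=\lambda_m^{k,l}(xw_m),\qquad x\in U.$$
The $\delta_{k,l}$-valued spherical function $x\mapsto\mathrm{pr}_{k,l}(xw_m)$ maps the torus into the $U_X$-fixed line, and $\phi_m^{k,l}$ is its coordinate on that line. By (1) and (F2) below, this accounts for all elementary spherical functions with trivial right type.

Write $u^{(j)}$ for the component of weight $j\beta$ of a vector $u$. A $U_X$-fixed vector has no other components. For such $u$, the shifted restriction [H, S] of the matrix coefficient $f=c_{\lambda,u}:x\mapsto\lambda(xu)$ is the Laurent polynomial
$$f(z)=\sum_j(z/a)^j\lambda(u^{(j)}).$$

Put $S=z+z^{-1}$, $(Tf)(z)=f(Qz)$ and $(x;Q)_n=\prod_{0\le i<n}(1-xQ^i)$. For $\mathbf a=(a_1,\dots,a_4)$, the Askey–Wilson operator is
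$$D_{\mathbf a}=A_{\mathbf a}(z)(T-1)+A_{\mathbf a}(z^{-1})(T^{-1}-1),\qquad A_{\mathbf a}(z)=\frac{\prod_i(1-a_iz)}{(1-z^2)(1-Qz^2)}.$$
The Askey–Wilson polynomial $P_n(z;\mathbf a)$ is its eigenfunction that is monic of degree $n$ in $S$. The eigenvalues $(Q^{-n}-1)(1-a_1a_2a_3a_4Q^{n-1})$ are distinct for all parameters used here.

### The new result

**Theorem 1.** *Let $(k,l)\in\mathcal I$, and put*
$$\psi_{k,l}(z)=z^k\,(a/z;Q)_k\,(b/z;Q)_{k-l}\,(c/z;Q)_l,\qquad \mathbf a_{k,l}=(aQ^k,\;bQ^{k-l},\;cQ^l,\;d).$$

*(i) For every $m\ge k$,*
$$\boxed{\ \phi_m^{k,l}(z)=a^{-m}\,\psi_{k,l}(z)\,P_{m-k}(z;\mathbf a_{k,l}).\ }$$

*(ii) Let $x$ be an element of the centralizer of $B$ with Harish-Chandra image $K_\beta+a^{-2}K_{-\beta}$, in the sense of [H, S]. On restrictions of functions of type $\delta_{k,l}$, right translation by $x$ acts as*
$$\psi_{k,l}\circ\Big(a^{-2}Q^{-k}D_{\mathbf a_{k,l}}+Q^k+a^{-2}Q^{-k}\Big)\circ\psi_{k,l}^{-1}.$$

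*(iii) For arbitrary nonzero left and right parameters $\sigma',\sigma$, the restriction is $\eta^m\phi_m^{k,l}(z/\eta)$. Here $\eta=\sigma'/\sigma$ for FII and CII, and $\eta^2=\sigma'/\sigma$ for spheres.*

For FII and $k=l=0$, these are the main theorem and the transport formula of [H]. The new content is the case $k\ge1$. We do not treat two nontrivial types simultaneously.

The proof does not use the known zonal identifications; it recovers them in §5. The braiding gives a second-order difference equation for every type (§4). Its $T^{-1}$-coefficient does not depend on the type, and this forces the lowest function of each type to be a product of four $q$-shifted factorials. Two vanishing lemmas and the classical limit then determine their lengths (§6).

Dividing by the lowest function is an idea from [EK, OS]. Etingof and Kirillov also used the braiding to study Macdonald polynomials in the group case. Lemma 6 is a simple form of the $q$-Bochner theorem of Grünbaum–Haine and Ismail, and its Vandermonde step also appears in [H].

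## 2. Conventions and quoted facts

We work over an algebraic closure $\mathbb F$ of $\mathbb C((q-1))$. Everything descends to $\mathbb Q(q)$; see §7. As in [H],
$$\Delta E_i=E_i\otimes1+K_i\otimes E_i,\qquad \Delta F_i=F_i\otimes K_i^{-1}+1\otimes F_i,$$
$T_w$ is Lusztig's $T''_{w,1}$, and $K_\nu$ acts on weight $\mu$ by $q^{(\nu,\mu)}$. The antipode $\mathsf S$ satisfies $\mathsf S^2=\mathrm{Ad}\,K_{-2\rho}$.

All $U$-modules are finite-dimensional of type 1, with weights in the lattice spanned by $\beta$ and the roots. The inner product is integral on this lattice. Such modules are semisimple and have classical characters. "Fixed" and "invariant" refer to the counit.

We use the following known results.

**(F1)** [Kol, §2 and Prop. 5.2] We have $\Delta(B)\subset B\otimes U$. At $q=1$, the elements $B_o$ and $E_i,F_i$ ($i\in X$) generate the symmetric subalgebra $\mathfrak k\subset\mathfrak g$.

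**(F2)** [L1, Thm. 3.4]; see [S, §2] for right coideals. The space $V(\lambda)^B$ has dimension one if $\lambda\in\mathbb Z_{\ge0}\beta$, and is zero otherwise.

**(F3)** [BW, Prop. 4.6] Let $\varrho$ be the anti-involution of $U$ that fixes the $K_i$ and sends $E_i\mapsto q_i^{-1}F_iK_i$ and $F_i\mapsto q_iK_i^{-1}E_i$. For the standard parameter $\sigma\in\pm q^{\mathbb Z}$ we have $\varrho(B)=B$.

We write $(\,,)$ for the nondegenerate symmetric $\varrho$-contravariant form on $V_m$ with $(v_m,v_m)=1$.

**(F4)** There are natural $U$-linear isomorphisms $R_{M,M'}:M\otimes M'\to M'\otimes M$, inverse to those of [Ja, Ch. 7], with
$$R_{M\otimes M',M''}=(R_{M,M''}\otimes1)(1\otimes R_{M',M''}),\qquad R_{M,M'\otimes M''}=(1\otimes R_{M,M''})(R_{M,M'}\otimes1).$$
For $u,v$ of weights $\mu,\nu$,
$$R(u\otimes v)\in q^{(\mu,\nu)}v\otimes u+\sum_{\gamma>0}M'_{\nu+\gamma}\otimes M_{\mu-\gamma}.$$
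The term with $\gamma=\alpha_i$ is a nonzero multiple of $E_iv\otimes F_iu$.

**(F5)** Classical rank-one theory [JW], [Jo], [Koo, §8]. The classical module $\bar V_m$ is the direct sum of pairwise nonisomorphic simple $\mathfrak k$-modules $\bar\delta_{k,l}$, where $(k,l)\in\mathcal I$ and $k\le m$. These modules do not depend on $m$, and each has a one-dimensional $\mathfrak g_X$-fixed space. The module $\bar\delta_{0,0}$ is trivial. The associated spherical function of type $\bar\delta_{k,l}$ in $\bar V_k$ is proportional to
$$z^{-k}(z-1)^{k+l}(z+1)^{k-l},\qquad z=e^\beta.$$

**(F6)** [KLS, §14.1] If $a_1=a$ and $a_1a_2a_3a_4=Qa^2$, the polynomials $P_n=P_n(z;\mathbf a)$ satisfy
$$SP_n=P_{n+1}+(a+a^{-1}-A_n-C_n)P_n+A_{n-1}C_nP_{n-1},$$
where
$$A_n=\frac{\prod_{i=1}^4(1-aa_iQ^n)}{a(1-a^2Q^{2n})(1-a^2Q^{2n+1})},\qquad C_n=\frac{a\prod_{i=1}^4(1-aQ^n/a_i)}{(1-a^2Q^{2n-1})(1-a^2Q^{2n})}.$$

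## 3. Branching and invariant forms

**Lemma 2.**

*(a) If $G:M\to M'$ is a $B$-linear map between $U$-modules, then so is $G\otimes\mathrm{id}_{M''}$. In particular, $v\mapsto u\otimes v$ is $B$-linear for $u\in M^B$, and $\lambda\otimes\mathrm{id}$ is $B$-linear for a $B$-invariant covector $\lambda$.*

*(b) A vector $\xi\in M\otimes M'$ is $B$-fixed if and only if $(x\otimes1)\xi=(1\otimes\mathsf S^{-1}x)\xi$ for all $x\in B$. Equivalently, $\mu\mapsto(\mathrm{id}\otimes\mu)\xi$ is a $B$-map $M'^*\to M$, where $x\mu=\mu\circ\mathsf S^{-1}(x)$.*

*(c) Each of the highest and lowest vectors generates $V_m$ as a $B$-module.*

*Proof.* Part (a) is immediate from (F1). Part (b) follows from (F1) and the identities
$$x\otimes1=\sum(1\otimes\mathsf S^{-1}x_{(2)})\Delta(x_{(1)}),\qquad \sum x_{(2)}\mathsf S^{-1}(x_{(1)})=\epsilon(x).$$

For (c), the $F_i$ with $i\in X$ lie in $B$, and $F_o$ differs from $B_o$ by an operator that raises weights. Downward induction on weights shows that $Bv_m$ contains every weight space. For the lowest vector, argue in the same way with $\varrho(B_o)\in B$, which equals $q_oK_o^{-1}E_o$ plus an operator that lowers weights. ∎

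The next proposition is a specialization argument; compare [MS] for commutative triples.

**Proposition 3.** *The decomposition (1) holds, with the properties stated there. The covectors $\lambda_m^{k,l}$ and vectors $w_m$ exist with the stated normalizations, and they specialize at $q=1$ to their classical counterparts.*

*Proof.* The modules $V_j$ are self-dual. By Lemma 2(b) and (F2), $\dim\mathrm{Hom}_B(V_j,V_m)$ is the number of constituents of $V_m\otimes V_j$ with highest weight in $\mathbb Z_{\ge0}\beta$. By the Cartan–Helgason theorem the same holds classically. Hence
$$\dim\mathrm{Hom}_B(V_j,V_m)=\dim\mathrm{Hom}_{\mathfrak k}(\bar V_j,\bar V_m).\tag{2}$$

Let $\mathcal O=\mathbb C[[q-1]]$, and let $L_m$ be the $\mathcal O$-span of the vectors $F_{i_1}\cdots F_{i_t}v_m$. This lattice is stable under the generators of $B$ and reduces to $\bar V_m$. Let $\mathcal E$ be the $\mathcal O$-algebra of $B$-endomorphisms that preserve $L_m$. Then $\mathcal E/(q-1)\mathcal E$ embeds in $\mathrm{End}_{\mathfrak k}\bar V_m$, and by (2) the embedding is onto.

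The target is a product of copies of $\mathbb C$, and its idempotents lift because $\mathcal O$ is complete. So $L_m$ is a direct sum of sublattices, stable under the generators of $B$, that reduce to the $\bar\delta_{k,l}$. By Burnside's theorem and Nakayama's lemma, they span simple $B$-modules over $\mathbb F$.

An isomorphism between a summand of $V_j$ and a summand of $V_m$ can be rescaled to preserve the lattices and have nonzero reduction. So isomorphic summands have the same label. By (2), summands with the same label are isomorphic.

The projection of $v_m$ to each summand is $U_X$-fixed. It is nonzero by Lemma 2(c), and its reduction is nonzero by the same argument at $q=1$. By reduction and (F5), the fixed space of each summand has dimension at most one, hence exactly one.

A primitive $U_X$-invariant covector on a lattice summand reduces to a nonzero $\mathfrak g_X$-invariant covector. It therefore takes a unit value on the projection of $v_m$. This proves the assertions about $\lambda_m^{k,l}$.

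Finally, put $\ell_m=\lambda_m^{0,0}$. This is the $B$-invariant covector, since the fixed line of (F2) is the summand $\delta_{0,0}$. Define $w_m$ by $(w_m,\cdot)=\ell_m$. By (F3) it is $B$-fixed, and its highest component is $v_m$. It lies in $L_m$ because the form reduces to the nondegenerate classical form. ∎

Write
$$V=V_1,\qquad w=w_1,\qquad \ell=\ell_1,\qquad \phi_m=\phi_m^{0,0}.$$
Note that $\phi_m(a)=\ell_m(w_m)\ne0$. Matrix coefficients multiply by $c_{\lambda,u}c_{\lambda',u'}=c_{\lambda\otimes\lambda',u\otimes u'}$. Let $h$ be the Haar functional, which extracts the coefficient of the trivial module. Let $\kappa_m=\mathrm{tr}(K_{-2\rho}|V_m)$ be the quantum dimension.

**Lemma 4.** *There is $p\in\mathbb F$ with $\phi_1(z)=a^{-1}(z+p+z^{-1})$. Moreover, $h(\phi_m\phi_n)=0$ for $m\ne n$, and $h(\phi_m^2)=\phi_m(a)^2/\kappa_m$.*

*Proof.* Let $\langle\,,\rangle:V_m\otimes V_m\to\mathbb F$ be a nonzero $U$-map. The covector $\langle w_m,\cdot\rangle$ is $B$-invariant by Lemma 2(a), so we may scale the form to make it equal to $\ell_m$.

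The form $(u,v)\mapsto\langle v,K_{-2\rho}u\rangle$ is also $U$-invariant, and applying this operation twice is the identity. So it equals $\pm\langle u,v\rangle$. The sign is $+$ because the classical invariant form on $\bar V_m$ is symmetric. For $m=1$ this gives
$$\ell(w^{(-1)})=\langle w^{(1)},w^{(-1)}\rangle=a^{-2}\langle w^{(-1)},w^{(1)}\rangle=a^{-2}\ell(w^{(1)})=a^{-2},$$
which proves the first claim.

For $m\neq n$, the module $V_m\otimes V_n$ has no trivial constituent. For $m=n$, take bases with $\langle u_i,u^j\rangle=\delta_{ij}$. The invariant vector $\Omega=\sum u^i\otimes u_i$ is sent by the form to $\sum\langle u_i,K_{-2\rho}u^i\rangle=\kappa_m$. So the trivial component of $w_m\otimes w_m$ is $\ell_m(w_m)\Omega/\kappa_m$. Finally,
$$(\ell_m\otimes\ell_m)\Omega=\sum\langle w_m,u^i\rangle\,\ell_m(u_i)=\ell_m(w_m).\qquad∎$$

Put $Y=a\phi_1-p$, so that $Y(z)=S$.

Fix $\delta=\delta_{k,l}$ and a nonzero $U_X$-invariant covector $e^*$ on $\delta$. Let $E^\delta$ be the span of the coefficients $c_{e^*\circ G,u}$, where $M$ is any module, $G\in\mathrm{Hom}_B(M,\delta)$ and $u\in M^B$. By complete reducibility, (F2) and (1), the functions $\phi^{k,l}_m$ with $m\ge k$ form a basis of $E^\delta$.

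The restriction of $\phi_m^{k,l}$ has top term $(z/a)^m$, so restriction is injective on $E^\delta$. Lemma 2(a) gives $YE^\delta\subset E^\delta$. Put $\Psi=a^k\phi_k^{k,l}$ and $\psi(z)=\Psi(z)$. Comparing top terms gives
$$E^\delta=\mathbb F[Y]\Psi,\qquad a^m\phi_m^{k,l}=g_{m-k}(Y)\Psi,\tag{3}$$
where $g_n$ is monic of degree $n$. It remains to find $\psi$ and the $g_n$.

## 4. A difference equation from the braiding

Let $V^X$ be the $U_X$-fixed space of $V$. By Proposition 3 it has dimension three, or two for spheres. It has a basis $x_1=v_1,\ x_0,\ x_{-1}$ of weights $\beta,0,-\beta$, with $x_0$ absent for spheres. Let $x_{-1}^*$ be the coordinate of $x_{-1}$. Lemma 4 shows that $x_{-1}^*(w)\ne0$.

A $U_X$-invariant covector $\lambda$ on $M$ is supported on the weights $j\beta$. Let $\lambda_z$ equal $(z/a)^j\lambda$ on $M_{j\beta}$ and vanish on the other weight spaces. It is again $U_X$-invariant, and $(\lambda\otimes\lambda')_z=\lambda_z\otimes\lambda'_z$.

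For $f=c_{\lambda,u}$ with $u\in M^B$, define
$$\pi_z(f):V^X\to V^X,\qquad \pi_z(f)v=(\mathrm{id}\otimes\lambda_z)R_{M,V}(u\otimes v).$$
This preserves $V^X$ because $U_X$ is a Hopf subalgebra. By naturality of $R$ and the Peter–Weyl decomposition, it depends only on $f$, and does so linearly. Its entries are Laurent polynomials in $z$.

**Lemma 5.**

*(a) $\pi_z(ff')=\pi_z(f)\pi_z(f')$.*

*(b) $\pi_z(f)x_j\in f(Q^jz)x_j+\mathrm{span}\{x_i:i>j\}$.*

*(c) If $f=c_{\lambda,w_m}$, then*
$$a\,\ell(\pi_z(f)w)-pf(z)=\theta_mf(z),\qquad \theta_m:=aQ^m+a^{-1}Q^{-m}.$$

*Proof.* Part (a) is the first hexagon identity in (F4). Part (b) is the triangularity in (F4), since $q^{(i\beta,j\beta)}=Q^{ij}$.

For (c), the vector $(\ell\otimes\mathrm{id})R(w_m\otimes w)\in V_m$ is $B$-fixed by Lemma 2(a). By triangularity, its highest component is
$$\sum_jQ^{mj}\ell(w^{(j)})\,v_m=\phi_1(aQ^m)\,v_m.$$
So it equals $\phi_1(aQ^m)w_m$. Now apply $\lambda_z$ and use Lemma 4. ∎

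**Lemma 6.** *Let $t=aQ^k$ with $k\ge0$, and let $g_n$ be monic of degree $n$ for each $n\geq0$. Suppose that $D=\alpha_1T+\alpha_0+\alpha_{-1}T^{-1}$ has coefficients in $\mathbb F(z)$ and satisfies*
$$Dg_n(S)=(tQ^n+t^{-1}Q^{-n})g_n(S)\qquad(n\ge0).$$
*Then there is $\mathbf a$ with $a_1a_2a_3a_4=Qt^2$ such that $D=t^{-1}D_{\mathbf a}+t+t^{-1}$ and $g_n(S)=P_n(z;\mathbf a)$.*

*Proof.* Put $S_j=Q^jz+Q^{-j}z^{-1}$. Since $D(S^n)=\sum_j\alpha_jS_j^n$, the values $D(1),D(S),D(S^2)$ determine the $\alpha_j$, by Vandermonde's determinant. These values are invariant under $z\mapsto z^{-1}$, so $\alpha_{-1}(z)=\alpha_1(z^{-1})$. Explicitly,
$$\alpha_1\,(S_1-S)(S_1-S_{-1})=D(S^2)-(S+S_{-1})D(S)+SS_{-1}D(1).$$
The right side is a Laurent polynomial with exponents in $[-2,2]$. The product $(S_1-S)(S_1-S_{-1})$ is a nonzero constant times $z^{-2}(1-z^2)(1-Qz^2)$. Hence $(1-z^2)(1-Qz^2)\alpha_1$ is a polynomial of degree at most four.

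Since $\sum_j\alpha_j=D(1)=t+t^{-1}$, all the $\alpha_j$ are finite at $\infty$. Leading coefficients give
$$\sum_j\alpha_j(\infty)Q^{jn}=tQ^n+t^{-1}Q^{-n}\qquad(n\ge0).$$
Thus $\alpha_1(\infty)=t$ and $\alpha_1(0)=\alpha_{-1}(\infty)=t^{-1}$. Therefore $\alpha_1=t^{-1}A_{\mathbf a}$ with $\prod a_i=Qt^2$, and the lemma follows. ∎

**Proposition 7.** *For each $\delta=\delta_{k,l}$ there is $\mathbf a^\delta$, with product $a^2Q^{2k+1}$, such that $g_n(S)=P_n(z;\mathbf a^\delta)$ in (3). Let $\mathbf a^0$ denote the parameters of the trivial type. Then one entry of $\mathbf a^0$ equals $a$, and*
$$\frac{\psi(z/Q)}{\psi(z)}=Q^{-k}\prod_{i=1}^4\frac{1-a_i^\delta/z}{1-a_i^0/z}.\tag{4}$$

*Proof.* By Lemma 5(b), $\pi_z(Y)$ is triangular with distinct diagonal entries $S_j\in\mathbb F(z)$. Let $\Pi_j(z)$ be its spectral projections, with $\Pi_0=0$ for spheres. By Lemma 5(a), for any polynomial $g$,
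$$\pi_z(g(Y)\Psi)=\sum_jg(S_j)\,\Pi_j(z)\,\pi_z(\Psi).$$
Define
$$\alpha_j^\delta(z)=\frac{a\,\ell\big(\Pi_j(z)\pi_z(\Psi)w\big)}{\psi(z)}\quad(j=\pm1),\qquad \alpha_0^\delta(z)=\frac{a\,\ell\big(\Pi_0(z)\pi_z(\Psi)w\big)}{\psi(z)}-p.$$
By Lemma 5(c) and (3), the operator $D^\delta=\sum_j\alpha^\delta_jT^j$ satisfies $D^\delta g_n(S)=\theta_{n+k}\,g_n(S)$. Lemma 6 now provides $\mathbf a^\delta$, with
$$\alpha_{-1}^\delta(z)=a^{-1}Q^{-k}A_{\mathbf a^\delta}(z^{-1}).\tag{5}$$

Lemma 5(b) gives $x_{-1}^*\circ\pi_z(f)=f(z/Q)\,x_{-1}^*$ for every $f$. Taking $f=Y$ shows that the rank-one projection $\Pi_{-1}(z)$ factors through $x_{-1}^*$. Taking $f=\Psi$ then gives $\Pi_{-1}(z)\pi_z(\Psi)=\psi(z/Q)\Pi_{-1}(z)$. Hence
$$\alpha_{-1}^\delta(z)=\frac{\psi(z/Q)}{\psi(z)}\,\alpha_{-1}^0(z).$$
Together with (5), this proves (4).

At $z=a$ we have $\ell_z=\ell$, so
$$\ell(\pi_a(\phi_1)v)=(\ell\otimes\ell)R(w\otimes v).$$
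The right side is a $B$-invariant covector on $V$, hence a multiple of $\ell$. So $\ell$ is a left eigenvector of $\pi_a(Y)$. Evaluating on $x_1$ shows that the eigenvalue is $S_1(a)$.

The three values $S_j(a)$ are distinct, since $a^2\notin\{1,Q^{\pm1}\}$. So the projections are regular at $a$, and $\ell\circ\Pi_{-1}(a)=0$. Thus $\alpha^0_{-1}(a)=0$, and by (5) one entry of $\mathbf a^0$ equals $a$. ∎

## 5. The zonal parameters

**Proposition 8.** *Up to order, $\mathbf a^0=(a,b,c,d)$.*

*Proof.* Write $\mathbf a^0=(a_1,\dots,a_4)$ with $a_1=a$, so that $a_2a_3a_4=Qa$. Put $H_m=h\big((a^m\phi_m)^2\big)$. By Lemma 4, the $P_m$ are orthogonal for $h$, and $H_m=P_m(a)^2/\kappa_m\ne0$.

The recurrence (F6) gives $P_{m+1}(a)=A_mP_m(a)$ and $H_{m+1}=A_mC_{m+1}H_m$. Therefore, with $y=Q^m$,
$$\frac{\kappa_{m+1}}{\kappa_m}=\frac{A_m}{C_{m+1}}=a^{-2}\,\frac{1-a^2Q^2y^2}{1-a^2y^2}\prod_{i=1}^4\frac{1-aa_iy}{1-aQy/a_i}.\tag{6}$$

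By Weyl's formula, $\kappa_m$ is a constant times $a^{-2m}\prod(1-Q^{(m\beta+\rho,\alpha)})$, where $\alpha$ runs over the positive roots not orthogonal to $\beta$. The exponents $(m\beta+\rho,\alpha)$ are:

- **FII:** $2m+11$; $\ 2(m+j)$ for $3\le j\le8$; $\ m+j$ for $j\in\{1,2,4,5,6,7,9,10\}$.
- **CII:** $2m+2n-1$; $\ 2(m+n-1)$ and $2(m+n)$; $\ m+j$ for $j\in[1,2n-3]\setminus\{n-1\}$; $\ m+j$ for $j\in[2,2n-2]\setminus\{n\}$.
- **Spheres:** $2m+N-1$; $\ 2(m+j)$ for $1\le j\le N-2$.

Factor $1-Q^{2(m+j)}=(1-Q^{m+j})(1+Q^{m+j})$ and telescope. In every case,
$$\frac{\kappa_{m+1}}{\kappa_m}=a^{-2}\,\frac{1-a^2Q^2y^2}{1-a^2y^2}\prod_{x\in(a,b,c)}\frac{1-axy}{1-aQy/x}.$$
Comparing with (6) for all $m$ gives an identity of rational functions of $y$:
$$\prod_{i=2}^4\frac{1-aa_iy}{1-aQy/a_i}=\frac{(1-aby)(1-acy)}{(1-aQy/b)(1-aQy/c)}.$$

For FII and CII, none of $b^2,bc,c^2$ equals $Q$, so the right side is in lowest terms. Hence $b$ and $c$ occur among $a_2,a_3,a_4$. The remaining entry is $Qa/(bc)=d$.

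For spheres, $c=q$, so the $c$-factor cancels while the $b$-factor does not. We may take $a_2=b=-a$, and then $a_3a_4=-Q$. The remaining identity is
$$(1-aa_3y)(1-aa_4y)=(1+aa_4y)(1+aa_3y).$$
So $a_3+a_4=0$, and $\{a_3,a_4\}=\{q,-q\}=\{c,d\}$. ∎

This proves Theorem 1(i) for $k=0$.

We also need the value of $p$. Let $\mathsf e_i$ be the elementary symmetric functions of $a,b,c,d$. Then $P_1=S+(\mathsf e_1-\mathsf e_3)/(\mathsf e_4-1)$. Since $ad=bc$, we have $\mathsf e_3=ad\,\mathsf e_1$ and $\mathsf e_4=(ad)^2$. Hence
$$p=-\frac{a+b+c+d}{1+ad},\qquad p|_{q=1}=\frac{2(r-s)}{r+s+2}.\tag{7}$$

## 6. The lowest function of each type

Fix $\delta=\delta_{k,l}$ with $k\ge1$.

**Lemma 9.** *There are integers $n_i\ge0$ such that, up to order, $\mathbf a^\delta=(aQ^{n_1},bQ^{n_2},cQ^{n_3},dQ^{n_4})$, and*
$$\psi(z)=z^k(a/z;Q)_{n_1}(b/z;Q)_{n_2}(c/z;Q)_{n_3}(d/z;Q)_{n_4}.\tag{8}$$
*They can be chosen so that, for $j\ge0$, $\psi(aQ^j)=0$ if and only if $j<n_1$. Moreover,*
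$$n_1+n_3=k+l,\qquad n_2+n_4=k-l.\tag{9}$$

*Proof.* Call $a,b,c,d$ the old parameters and the entries of $\mathbf a^\delta$ the new ones. Let $\omega(x)\ge0$ be the order of vanishing of $\psi$ at $x\in\mathbb F^\times$. By (4),
$$\omega(x)-\omega(x/Q)=\#\{\text{old parameters}=x\}-\#\{\text{new parameters}=x\}.$$
Summing over a coset of $Q^{\mathbb Z}$ shows that it contains equally many old and new parameters. Order each coset by the exponent of $q$. Within a coset,
$$0\le\omega(x)=\#\{\text{old}\le x\}-\#\{\text{new}\le x\}.$$
Match old and new parameters in increasing order. The inequality shows that each new parameter is its old partner times $Q^{n_i}$ with $n_i\ge0$.

Both sides of (8) satisfy (4), so their quotient is a $T$-invariant rational function and hence constant. Both have top term $z^k$, so they are equal.

Neither $b$ nor $d$ lies in $aQ^{\mathbb Z}$. If $c$ does, then $c<a$, and our matching gives $cQ^{n_3}\le aQ^{n_1}$. This proves the assertion about the zeros $aQ^j$.

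Finally, set $q=1$ in (8) and compare with (F5), using Proposition 3. This gives (9). ∎

It remains to prove that $n_1=k$ and $n_4=0$. The classical limit does not detect either fact.

**Lemma 10.** *We have $\psi(aQ^j)=0$ for $0\le j<k$, and $\psi(aQ^k)\ne0$. Hence $n_1=k$.*

*Proof.* By Lemma 2, the map
$$\Gamma_{j,m}:V_j^*\to V_m,\qquad \mu\mapsto(\mathrm{id}\otimes\mu)R(w_j\otimes w_m),$$
is $B$-linear. Let $v_j^*$ be the coordinate of $v_j$; it is a lowest vector of $V_j^*\cong V_j$. Triangularity gives $\Gamma_{j,m}(v_j^*)=K_{j\beta}w_m$. This vector is $U_X$-fixed, and $\phi^{k,l}_m(aQ^j)=\lambda_m^{k,l}(K_{j\beta}w_m)$. Consequently, for $m\ge k$,
$$\phi_m^{k,l}(aQ^j)=0\iff\mathrm{pr}_\delta\,\Gamma_{j,m}(v_j^*)=0.\tag{10}$$
For $j<k$, the module $V_j^*$ does not contain $\delta$. This proves the first assertion.

Suppose that $\psi(aQ^k)=0$. By (3), (10) and Lemma 2(c), $\mathrm{pr}_\delta\circ\Gamma_{k,m}=0$ for all $m\ge k$. So $\Gamma_{k,m}$ kills the summand $\delta$ of $V_k^*$. For $m<k$ it does so automatically.

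Take $\mu\neq0$ in this summand. By naturality of $R$ and (F2), $\mu$ annihilates
$$W=\mathrm{span}\{(\nu\otimes\mathrm{id})R_{V_k,M}(w_k\otimes u):\ M\text{ a module},\ u\in M^B,\ \nu\in M^*\}.$$
We obtain a contradiction by showing that $W=V_k$.

Taking $M$ trivial gives $w_k\in W$. The space $W$ is $U_X$-stable, by Lemma 2(b) applied to the fixed vectors $R(w_k\otimes u)$. Since $u\otimes w$ is $B$-fixed whenever $u$ is, the second hexagon identity shows that $W$ is also stable under the operators
$$\Lambda_\nu:\ y\mapsto(\nu\otimes\mathrm{id})R_{V_k,V}(y\otimes w),\qquad \nu\in V^*.$$

First let $\nu$ be the coordinate of the lowest weight $-\beta$. By (F4), $\Lambda_\nu$ is a nonzero multiple of $K_{-\beta}$. This element and the $K_i$ with $i\in X$ separate weights. So $W$ is spanned by weight vectors, and it contains $v_k$.

Next let $\nu$ be the coordinate of the one-dimensional weight space spanned by $E_ox_{-1}$. The only weights of $V$ that are $\le-\beta+\alpha_o$ are $-\beta$ and $-\beta+\alpha_o$, and the latter is not in $\mathbb Z\beta$. So only $w^{(-1)}$ contributes to $\Lambda_\nu$. By (F4), $\Lambda_\nu$ acts on each weight vector as a nonzero multiple of $F_o$.

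Thus $W$ contains $v_k$ and is stable under every $F_i$, so $W=V_k$. The equality $n_1=k$ now follows from Lemma 9. ∎

By (9) we now have $n_3=l$. To separate $n_2$ from $n_4$, we first treat $k=1$.

The summands of $V$ have dimensions $(1,16,9)$ for FII, $(1,\ 4n-4,\ (n-2)(2n-1))$ for CII, and $(1,N)$ for spheres. In each case the dimensions are distinct, so by (F3) and Schur's lemma the summands are orthogonal for $(\,,)$. Hence $\lambda_1^{1,i}=(e_i,\cdot)$, where $e_i$ spans the $U_X$-fixed line of $\delta_{1,i}\subset V$. The vectors $w$ and $e_i$ form an orthogonal basis of $V^X$. Since the form is symmetric and distinct weight spaces are orthogonal,
$$\phi_1^{1,i}(z)=\sum_j(z/a)^j(e_i,w^{(j)})=\ell_z(e_i).\tag{11}$$

**Lemma 11.** *The zeros of $\phi_1^{1,0}(z)$ are $a,b$. For FII and CII, the zeros of $\phi_1^{1,1}(z)$ are $a,c$. In particular, neither function vanishes at $d$.*

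*Proof.* Lemmas 9 and 10 give the statement about $\phi_1^{1,1}$. They also show that
$$a\phi_1^{1,0}(z)=z-(a+x)+axz^{-1}\qquad\text{with }x\in\{b,d\}.$$
For spheres there is no constant term, because $V^X$ has no vector of weight zero. So $x=-a=b$.

For FII and CII, Lemma 4 shows that $w^{(1)},w^{(0)},w^{(-1)}$ have squared norms $1,\ p/a,\ a^{-2}$. By (7), $p\ne0$, so these vectors form an orthogonal basis of $V^X$. By (11), their pairings with $e_0$ are $1,\ -(a+x)/a,\ x/a$. Their pairings with $e_1$ are the same with $c$ in place of $x$. The relation $(e_0,e_1)=0$ therefore reads
$$ap(1+xc)+(a+x)(a+c)=0.$$
This equation is linear in $x$. The coefficient $apc+a+c$ of $x$ is positive at $q=1$, so there is exactly one solution. For $x=b$, formula (7) and $bc=ad$ turn the two terms into $-a(a+b+c+d)$ and $a(a+b+c+d)$. Hence $x=b$. ∎

**Lemma 12.** *If $z_0\notin\{0,a,b,c\}$ and $\psi(z_0)=0$, then $\psi(z_0/Q)=0$. Hence $n_4=0$.*

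*Proof.* Let $G:V\to M$ be $B$-linear, and let $\ell'$ be a $B$-invariant covector on the $U$-module $M$. By Lemma 2(a), the vector
$$(G\otimes\mathrm{id})R(w_k\otimes w)\in M\otimes V_k$$
is $B$-fixed, and its matrix coefficient against $\ell'\otimes a^k\lambda_k^{k,l}$ lies in $E^\delta$. The restriction of this coefficient is
$$\ell'_z\big(G\,\pi_z(\Psi)w\big).$$
By (3) it is divisible by $\psi(z)$, so it vanishes at $z_0$.

Write $\pi_{z_0}(\Psi)w=tw+\sum_it_ie_i$. Taking $M$ trivial and $G=\ell$ gives $t\,\ell(w)=0$, so $t=0$. Now take $M=V$, $\ell'=\ell$, and $G$ the projection onto $\delta_{1,i}$. By (11) this gives $t_i\,\phi_1^{1,i}(z_0)=0$, so $t_i=0$ by Lemma 11.

Therefore $\pi_{z_0}(\Psi)w=0$. Applying $x_{-1}^*$ and Lemma 5(b) gives $\psi(z_0/Q)\,x_{-1}^*(w)=0$. This proves the first assertion.

If $n_4>0$, then $\psi(d)=0$, and so $\psi(-q^{-1})=0$. This is impossible, because every zero in (8) has the form $\pm q^e$ with $e\ge1$. ∎

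## 7. Proof of Theorem 1

**(i)** The case $k=0$ was proved in §5. For $k\ge1$, Lemmas 9, 10 and 12 give
$$(n_1,n_2,n_3,n_4)=(k,\ k-l,\ l,\ 0).$$
So $\psi=\psi_{k,l}$ and $\mathbf a^\delta=\mathbf a_{k,l}$. The formula follows from (3) and Proposition 7.

**(ii)** By [S, Lemma 3.5], such an $x$ exists, and it acts on $w_m$ by the value of its Harish-Chandra image at $m\beta$. This value is $Q^m+a^{-2}Q^{-m}=\theta_m/a$. So right translation by $x$ multiplies $\phi_m^{k,l}$ by $\theta_m/a$. On restrictions of $E^\delta$ it therefore acts as $a^{-1}\psi\circ D^\delta\circ\psi^{-1}$. Lemma 6, with $t=aQ^k$, gives the stated operator.

**(iii)** Let $G_t$ act on weight $\mu$ by $t^{n(\mu)}$, where $n(\mu)$ is the coefficient of $\alpha_o$ in $\mu$. Conjugation by $G_t$ fixes $U_X$ and carries $B_\sigma$ to $B_{t^2\sigma}$.

Choose $G_t$ and $G_{t'}$ carrying $B$ to $B_\sigma$ and $B_{\sigma'}$ respectively. The fixed vector becomes $G_tw_m$, the left summands become $G_{t'}\delta_{k,l}$, and the covector becomes $\lambda_m^{k,l}\circ G_{t'}^{-1}$. After highest-weight normalization, the coefficient of $z^j$ is multiplied by $\eta^{m-j}$, where $\eta=(t'/t)^{n(\beta)}$. Finally, $n(\beta)=2$ for FII and CII, and $n(\beta)=1$ for spheres. ∎

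**Field of definition.** The group $\mathrm{Aut}(\mathbb F/\mathbb Q(q))$ permutes the types $\delta_{k,l}$. It preserves $k$, the first degree in which a type occurs. It also fixes the functions $\psi_{k,l}$, which are distinct for distinct $l$. So it stabilizes every summand in (1). Hence the summands and the functions $\phi_m^{k,l}$ are defined over $\mathbb Q(q)$.
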